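# Regularity and projective dimension along invariant chains of ideals need not be eventually linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le, Nagel, Nguyen and Römer conjectured that projective dimension and Castelnuovo–Mumford regularity are eventually linear along every Sym- or Inc-invariant chain of homogeneous ideals. We disprove both conjectures over every field. For Inc-invariant chains they fail with one row of variables. For Sym-invariant chains the deviation from linearity can be any bounded function computable in space $O(\log n)$, and eventual linearity is undecidable. Outside characteristic 2, both conjectures fail even for squarefree monomial ideals. We prove that for monomial ideals they always hold up to a bounded error.

## 1. Introduction

Let $K$ be a field and $R_n=K[x_{k,j}:k\in[c],\,j\in[n]]$. We call $k$ the row and $j$ the column of $x_{k,j}$. A sequence of homogeneous ideals $I_n\subseteq R_n$ is a *Sym-chain* if every injection $[m]\to[n]$, acting on columns, maps $I_m$ into $I_n$. It is an *Inc-chain* if this holds for increasing injections, and an *Inc$^i$-chain* if it holds for increasing injections fixing all indices $\le i$. Each class contains the preceding one.

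**Conjectures** (Le–Nagel–Nguyen–Römer [12, Conjecture 1.3], [13, Conjecture 1.1]). *Along every such chain of proper ideals, $\operatorname{pd}R_n/I_n$ and $\operatorname{reg}R_n/I_n$ are linear functions of $n$ for $n\gg0$.*

### Previous results

Codimension is eventually linear [17, 12]. Regularity has a linear upper bound, and it is eventually linear for Artinian chains [13]. For one row, the following are known.

- Both conjectures hold for monomial Sym-chains (Murai [16]; for regularity, also Raicu [18]).
- For monomial Inc-chains, $\lim(\operatorname{reg}I_n)/n$ exists. If the chain is saturated, meaning $I_n=I_{n+1}\cap R_n$ for all $n$, then projective dimension is eventually linear (Le–Nguyen [14]).
- Both conjectures hold for Inc-chains of edge ideals [7, 9].
- Both hold for GL-equivariant modules (Sam–Snowden in characteristic zero and Ganapathy in positive characteristic; see [3]).

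The general conjectures are recorded as open in August 2026 in [8].

### New results

Write $\operatorname{odd}(n)\in\{0,1\}$ for the parity of $n$.

**Theorem A.** Over every field there are an Inc-chain $I_n\subset K[x_1,\dots,x_n]$ and a constant $C$ such that, for all $n\ge6$,
$$\operatorname{pd}R_n/I_n=n-1+\operatorname{odd}(n),\qquad \operatorname{reg}R_n/I_n=C+\operatorname{odd}(n).$$

Adding unused rows changes neither invariant. So both conjectures are false for every $K$ and every $c$.

**Theorem B.** If $\operatorname{char}K=p>0$, there is a Sym-chain $I_n\subset K[x_1,\dots,x_n]$ such that, for $n>p^2+p$, we have $\operatorname{pd}R_n/I_n=n$ if and only if $p\mid n$.

Allowing periodic coefficients does not repair the conjectures.

**Theorem C.** Let $K$ be any field, and let $f,g:\mathbb N\to\mathbb Z$ be bounded functions computable in space $O(\log n)$. For some $c$ there are a Sym-chain and integers $a,b,a',b'$ such that, for $n\gg0$,
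$$\operatorname{pd}R_n/I_n=an+b+f(n),\qquad \operatorname{reg}R_n/I_n=a'n+b'+g(n).$$
The chain is generated by the orbits of finitely many forms with integer coefficients, each of degree at most 4 and involving at most three columns. Given $c$ and such a list of forms, it is undecidable whether projective dimension is eventually linear. The same holds for regularity.

For example, $f$ and $g$ can be the indicator functions of the primes and of the squares.

**Theorem D.** Let $\operatorname{char}K\ne2$.

1. There is a Sym-chain of edge ideals with $c=8$ and $\operatorname{reg}R_n/I_n=2\lfloor n/2\rfloor+1$ for $n\ge2$.
2. There is a Sym-chain of squarefree monomial ideals with $c=27$ such that $\operatorname{pd}R_n/I_n=25n$ if and only if $n$ is even.

**Theorem E.** For every $K$, $c$, $i$ and every Inc$^i$-chain of proper monomial ideals, there are integers $\alpha,\beta\ge0$ with
$$\operatorname{pd}R_n/I_n=\alpha n+O(1),\qquad \operatorname{reg}R_n/I_n=\beta n+O(1).$$

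Theorem E extends the existence of the limit in [14] to any number of rows. By Theorem D, its error terms need not be eventually constant.

### Method

Kahle, Le and Römer [10] relate finite generation of a limit object to generation of a chain in bounded support. They also apply Higman's lemma to the chain itself, rather than to its limit, and so control non-saturated chains.

That argument (Lemma 1) drives the induction in Theorem E and supplies the uniform bound needed in Theorem A. In Theorem C the finitely many generators have bounded support and are the instructions of a machine whose memory is the set of columns.

Decomposing a monomial chain along one column goes back to [17, 13], and treating monomials as words of a language to [11]. Encoding counter machines by binomials is an idea of Mayr and Meyer [15].

## 2. Preliminaries

Let $M$ be a finitely generated graded module over a standard graded polynomial ring in $s$ variables. Write $H^i(M)$ for local cohomology at the irrelevant ideal. Then
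$$\operatorname{depth}M=\min\{i:H^i(M)\ne0\},\qquad \operatorname{pd}M=s-\operatorname{depth}M,$$
$$\operatorname{reg}M=\max\{i+j:H^i(M)_j\neq0\}.$$
Local cohomology can be computed over any subset of the variables over which $M$ is finitely generated. Both pd and reg are additive under $\otimes_K$. We give both the value $-\infty$ on the zero module. See [1, 2] for these facts.

Let $A=R_1$, so that $R_n=A^{\otimes n}$. Let $B$ be a further polynomial ring in finitely many variables, fixed by all maps of columns. After reindexing, an Inc$^i$-chain gives an Inc-chain in the rings $B\otimes A^{\otimes n}$ with $B=R_i$.

**Lemma 1** (the argument of [10, §6]; see also [6]). Monomial Inc-chains in $(B\otimes A^{\otimes n})_{n\ge0}$ satisfy the ascending chain condition under termwise inclusion. The ideals in any one such chain are generated in degrees bounded independently of $n$.

*Proof.* A monomial of $B\otimes A^{\otimes n}$ is a monomial of $B$ together with a word of length $n$ whose letters are monomials of $A$. On the disjoint union of these sets over all $n$, put $u\le u'$ if some increasing map of columns sends $u$ to a divisor of $u'$. By the lemmas of Dickson and Higman [5], this is a well-partial-order. Monomial Inc-chains are exactly its upward closed subsets. These satisfy the ascending chain condition, and each has finitely many minimal elements. ∎

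## 3. Proof of Theorem A

### A module that detects parity

Let $U\subset\mathbb N$ have $m\ge2$ elements. Put $\varepsilon_{jk}=\operatorname{sign}(k-j)\in\{0,\pm1\}$. Define a graded $K[x_k:k\in U]$-module $N_U$ with $K$-basis consisting of $f_j$ ($j\in U$) in degree 0 and $g_{k,e}$ ($k\in U$) in each degree $e\ge1$, by
$$x_kf_j=\varepsilon_{jk}g_{k,1},\qquad x_kg_{l,e}=\delta_{kl}\,g_{k,e+1}.$$
It is generated by the $f_j$.

**Lemma 2.** We have $\operatorname{depth}N_U=1-\operatorname{odd}(m)$ and $\operatorname{reg}N_U=\operatorname{odd}(m)$. The regularity is attained by $H^1$.

*Proof.* Map $N_U$ to $\bar N=\bigoplus_kK[x_k]$ by sending $f_j$ to $(\varepsilon_{jk})_k$ and $g_{k,e}$ to $x_k^e$. This homomorphism is bijective in positive degrees, and in degree 0 it is the square matrix $\varepsilon$.

Take $U=[m]$ and put $L_k=\sum_j\varepsilon_{jk}u_j$. Then $L_{k+1}-L_k=u_k+u_{k+1}$, so a vector in the kernel satisfies $u_{k+1}=-u_k$. For such a vector, $L_1$ equals $u_1$ if $m$ is even and $0$ if $m$ is odd. Hence $\varepsilon$ is invertible exactly when $m$ is even.

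For even $m$, the module $N_U\cong\bar N$ has depth 1 and regularity 0. For odd $m$, we have $H^0(N_U)=\ker\varepsilon\ne0$, and the top nonzero piece of $H^1(N_U)$ is $\operatorname{coker}\varepsilon$. Both lie in degree 0. ∎

**Example.** Lemma 2 already gives a quadratic counterexample with two rows. Let $I_n$ be generated by
$$x_ix_j\ (i\ne j),\qquad y_iy_j\ (\text{all }i,j),\qquad x_iy_i,\qquad x_k(\varepsilon_{ik}y_i-\varepsilon_{jk}y_j)\ (i,j\ne k).$$
This is an Inc-chain. For $n\ge2$, as a $K[x]$-module,
$$R_n/I_n\cong K[x]/(x_ix_j:i\ne j)\oplus N_{[n]}(-1).$$
The first summand has depth 1 and regularity 1. So $\operatorname{pd}R_n/I_n=2n-1+\operatorname{odd}(n)$ and $\operatorname{reg}R_n/I_n=1+\operatorname{odd}(n)$.

### The construction in one row

Now let $R_n=K[x_1,\dots,x_n]$, and write $v=x_1$, $s=x_2$, $t=x_3$. Let $L_n$ be generated by the monomials $x_i^2x_jx_k$ with $4\le i<j<k\le n$ and $x_ix_jx_kx_l$ with $4\le i<j<k<l\le n$. For $4\le i<j\le n$ put
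$$F_{ij}=x_ix_j\bigl(t^6+st^4(x_i+x_j)+s^2t^2x_ix_j\bigr),$$
a form of degree 8. Let $J_n=L_n+(F_{ij}:4\le i<j\le n)$.

The ideals $J_n$ form an Inc-chain. Indeed, let $\pi:[n]\to[n']$ be increasing. Clearly $\pi L_n\subseteq L_{n'}$. If $\pi(3)=3$, then $\pi F_{ij}=F_{\pi(i)\pi(j)}$. If $\pi(3)\ge4$, then $\pi F_{ij}\in L_{n'}$, because $x_3^2x_ix_j$ divides $F_{ij}$.

**Step 1: there is an integer $D\ge1$ with $\operatorname{reg}R_n/J_n\le D$ for all $n$.**

For the lexicographic order with $x_1<x_2<\cdots$, the initial ideals $\operatorname{in}J_n$ form an Inc-chain. By Lemma 1 they are generated in degrees at most some $\delta$.

Suppose $\operatorname{Tor}_i(R_n/\operatorname{in}J_n,K)$ is nonzero in multidegree $w$. By the Taylor resolution, all entries of $w$ are at most $\delta$. By the Koszul complex, some divisor of $x^w$ of degree $|w|-i$ lies outside $\operatorname{in}J_n$. A monomial outside $L_n$ involves at most six variables, so $|w|-i\le6\delta$. Since $\operatorname{reg}R_n/J_n\le\operatorname{reg}R_n/\operatorname{in}J_n$, we can take $D=6\delta$.

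For $n\ge6$ put
$$N'_n=\bigl(N_{\{5,\dots,n\}}\otimes_KK[v]/(v^D)\bigr)(-8),$$
with $s,t,x_4$ acting as zero.

**Step 2: there is an $R_n$-linear surjection $\varphi_n:J_n\to N'_n$ that sends $F_{4j}$ to $f_j$ and kills $L_n$ and all $F_{ij}$ with $i\ge5$.**

The generators of $J_n$ do not involve $v$, so it suffices to check syzygies not involving $v$. Suppose $\sum h_{ij}F_{ij}\in L_n$ with $h_{ij}\in K[x_2,\dots,x_n]$. We show that $h_{4j}f_j=0$ for each $j$.

Fix $k\ge5$. Apply the $K[x_4,\dots,x_n]$-linear map given by
$$t^6\mapsto x_k^2,\qquad st^4\mapsto-x_k,\qquad s^2t^2\mapsto1,$$
and sending all other monomials in $s,t$ to zero. It maps elements of $L_n$ into $L_n$. None of the three displayed monomials divides another. Writing $\bar h=h|_{s=t=0}$, we therefore get
$$\sum_{i<j}\bar h_{ij}\,x_ix_j(x_k-x_i)(x_k-x_j)\in L_n.$$
The summands with $k\in\{i,j\}$ vanish.

For $j\ge5$ with $j\ne k$, the monomials $x_4x_jx_k^e$ are not in $L_n$, and they can occur only in the summand indexed by $(4,j)$. Hence $h_{4j}$ has no term $x_k^e$ with $e\ge0$. This holds for every $k\ge5$ other than $j$, and such a $k$ exists because $n\ge6$. All remaining monomials annihilate $f_j$. So $h_{4j}f_j=0$.

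**Step 3: the ideals $I_n=\ker\varphi_n$, with $I_n=0$ for $n<6$, form an Inc-chain.**

Let $\pi:[n]\to[n']$ be increasing. If $\pi(4)>4$, then $\pi$ sends each generator of $J_n$ into $L_{n'}$ or to some $F_{ij}$ with $i\ge5$. Thus $\pi J_n\subseteq I_{n'}$.

If $\pi(4)=4$, then $\pi$ fixes $v,s,t,x_4$ and preserves the signs $\varepsilon_{jk}$. So $f_j\mapsto f_{\pi(j)}$ and $g_{k,e}\mapsto g_{\pi(k),e}$ define a $\pi$-semilinear map $N'_n\to N'_{n'}$. We have $\varphi_{n'}\pi=\pi\varphi_n$, since this holds on generators. Hence $\pi I_n\subseteq I_{n'}$.

**Step 4: the invariants.** Consider
$$0\to N'_n\to R_n/I_n\to R_n/J_n\to0.$$
The variable $v$ is a nonzerodivisor on $R_n/J_n$, so $H^0(R_n/J_n)=0$. Thus $H^0(N_n')=H^0(R_n/I_n)$, and $H^1(N'_n)$ embeds in $H^1(R_n/I_n)$. Lemma 2 gives $\operatorname{depth}R_n/I_n=1-\operatorname{odd}(n)$.

Also $\operatorname{reg}N'_n=D+7+\operatorname{odd}(n)$. This value is attained by $H^1$ and exceeds $\operatorname{reg}R_n/J_n$. It is therefore the regularity of $R_n/I_n$. ∎

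## 4. Proof of Theorem B

Let $R=K[x_1,x_2,\dots]$ with $\operatorname{char}K=p$. Put $t=p^2$, $r=p^2+p$ and $d=r+t$. In this section $S$ ranges over the $r$-element subsets of $\mathbb N$.

For a finite set $T$, let $x_T=\prod_{i\in T}x_i$, and let $E_j(T)$ be the $j$th elementary symmetric polynomial in these variables. Put
$$F_S=x_SE_t(S),\qquad H_{S,i}=E_{t-1}(S\setminus i)+E_t(S\setminus i)\quad(i\in S).$$
Let $\mathcal O_S$ be the quotient of $K[x_i:i\in S]$ by all $x_{S\setminus i}H_{S,i}$ and all monomials of degree $d+1$. Let $\omega_S\in\mathcal O_S$ be the class of $F_S$. Every variable annihilates $\omega_S$.

The defining ideal is spanned by polynomials all of whose monomials have the same support. So $\mathcal O_S$ is a direct sum of vector spaces indexed by supports.

**Lemma 3.** $\omega_S\ne0$.

*Proof.* Suppose $\omega_S=0$. Taking the part with support $S$ and dividing by $x_S$ gives
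$$E_t(S)\equiv\sum_ih_iH_{S,i}$$
modulo terms of degree greater than $t$. Let $a_i$ and $\ell_i$ be the constant and linear parts of $h_i$.

In degree $t-1$ we get $\sum_{i\in S\setminus T}a_i=0$ for every $(t-1)$-subset $T\subset S$. Hence all $a_i$ are equal. They are zero because $r-t+1=1$ in $K$.

Degree $t$ now gives $E_t(S)=\sum_i\ell_iE_{t-1}(S\setminus i)$. Evaluate at $(1,\dots,1)$. By Lucas's theorem, $\binom rt=1$ and $\binom{r-1}{t-1}=0$ in $K$. This is a contradiction. ∎

For $k\notin S$, let $\rho_{S,k}:R\to\mathcal O_S$ be the homomorphism that keeps the variables indexed by $S$, sends $x_k$ to 1, and sends all other variables to 0. By the definition of $\mathcal O_S$,
$$\rho_{S,k}(F_{S'})=\delta_{SS'}\,\omega_S.\tag{1}$$

Let $\Lambda$ be the ideal spanned by the monomials involving at least $r$ variables, at least $t$ of which have exponent $\ge2$. It is generated in degree $d$ and contains every $F_S$. A monomial of $R_n$ outside $\Lambda$ stays outside when its largest exponent is increased. So $R_n/(\Lambda\cap R_n)$ has zero socle.

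Call a form $f\in\Lambda$ *$k$-admissible* if there are scalars $c_{S,k}$ with
$$\rho_{S,k}(f)=c_{S,k}\,\omega_S\ \text{ for all }S\not\ni k,\qquad\text{and}\qquad\sum_{S\not\ni k}c_{S,k}=0.$$
The sum is finite, since $c_{S,k}\neq0$ forces every variable indexed by $S$ to occur in $f$. Whenever $\rho_{S,k}(f)\in K\omega_S$, we have
$$\rho_{S,k}(x_jf)=\delta_{jk}\,\rho_{S,k}(f).\tag{2}$$
Hence the forms that are $k$-admissible for all $k\in\mathbb N$ span an ideal $I$. It is invariant under permutations, so $I_n=I\cap R_n$ is a Sym-chain. Let $n>r$. We show that $R_n/I_n$ has nonzero socle exactly when $p\mid n$.

**The case $p\nmid n$.** Let $f\in R_n$ be a nonzero form with $x_kf\in I$ for all $k\le n$. Then $f\in\Lambda$. Moreover $f$ is $k$-admissible for $k\le n$, because $\rho_{S,k}(x_kf)=\rho_{S,k}(f)$. If $\deg f>d$, then $\rho_{S,k}(f)=0$ for all $k>n$, so $f\in I$.

If $\deg f=d$, write $f=\sum_{S\subseteq[n]}f_S$, where all monomials of $f_S$ have support $S$. The component of $\rho_{S,k}(f)$ with support $S$ is the class $[f_S]$. For $k>n$ it is the only component.

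Choosing $k\in[n]\setminus S$ shows that $[f_S]=c_S\omega_S$ for a scalar $c_S$. Admissibility gives
$$\sum_{S\subseteq[n],\ k\notin S}c_S=0\qquad(k=1,\dots,n).\tag{3}$$
Adding these equations gives $(n-r)\sum_Sc_S=0$. Since $p\mid r$, we get $\sum_S c_S=0$. So $f$ is also $k$-admissible for $k>n$, and $f\in I$.

**The case $p\mid n$.** The linear form $\sum_Sc_S$ is not a linear combination of the left sides of (3). Indeed, the coefficients $\gamma_k$ of such a combination would satisfy $\sum_{k\in[n]\setminus S}\gamma_k=1$ for every $S\subseteq[n]$. They would all be equal, giving $(n-r)\gamma_1=1$, which is impossible.

So (3) has a solution with $\sum c_S\ne0$. Put $f=\sum c_SF_S$. By (1), $f$ is not $(n+1)$-admissible, so $f\notin I$. By (1), (2) and (3), $x_jf\in I$ for every $j\le n$. Thus the socle is nonzero.

Since $\operatorname{pd}R_n/I_n=n$ exactly when the socle is nonzero, the theorem follows. ∎

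## 5. Proof of Theorem C

### Token machines

A *token machine* has boxes $1,\dots,d$, with $d\ge2$, and a finite set $Q$ of states. Each state $q$ carries one instruction:

> If box $a(q)$ is nonempty, move one token from it to box $b(q)$ and go to $q^+$. Otherwise go to $q^0$.

Here $q^+,q^0\in Q\cup\{\mathrm{halt}\}$, and $a(q)=b(q)$ is allowed. We call the two alternatives a *move step* and a *zero step*. A *configuration* is a state together with the number of tokens in each box. The total number of tokens never changes.

We use the standard theorem that every language decidable in logarithmic space is accepted by a deterministic two-way finite automaton with finitely many heads [4]. The conversion is effective.

**Lemma 4.** Let $S\subseteq\mathbb N$ be such that membership of $m$ is decidable in space $O(\log m)$. One can construct a token machine with the following properties.

1. If $m=0$ or $m\notin S$, it halts from *every* configuration with $m$ tokens.
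2. If $m\in S$ is sufficiently large, there is a cycle of configurations with $m$ tokens that includes a zero step.

*Proof.* Take a $k$-head automaton accepting $\{1^m:m\in S\}$. Its accepting computations have length $O(m^k)$. Put $L=2k+1$. The machine has a store, a spare box, and $L$ pairs of boxes. Of these pairs, $k$ represent heads and $k+1$ form a clock.

*Phase 1.* Empty all other boxes into the store. Then repeatedly move $L$ tokens from the store to the spare box, and from there move one to the first box of each pair. When the store runs out, record $m\bmod L$ in the state and begin Phase 2. The first box of each pair now holds $\mu=\lfloor m/L\rfloor$ tokens, and the second is empty.

*Phase 2.* Alternate a tick of the clock with one simulated step of the automaton, beginning with a tick. If the automaton accepts, return to Phase 1. If it rejects, halt.

A pair of boxes is a counter $u\in[0,\mu]$ that can be incremented, decremented and tested at both ends. A head position in $[0,m+1]$ is stored as $Lu+u'$, with $0\le u'\le L$ kept in the state. So one step of the automaton is simulated by a loop-free program that does not touch the clock.

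Let $(U_i,U_i')$ be the clock pairs. A tick finds the least $i$ with $U_i$ nonempty, and halts if there is none. It moves one token from $U_i$ to $U_i'$, and then empties $U_j'$ into $U_j$ for all $j<i$. Each completed tick decreases $(|U_{k+1}|,\dots,|U_1|)$ lexicographically.

Both phases therefore end from any configuration. An infinite run must perform a complete Phase 1 followed by a correct accepting simulation. This proves (1); for $m=0$, the first tick halts.

After Phase 1 the clock allows $(\mu+1)^{k+1}-1$ ticks, which suffices for large $m\in S$. The run is then infinite, so it enters a cycle. The cycle includes Phase 1, and hence a zero step. ∎

### From machines to linear algebra

Fix such a machine. Let $F$ be the free $K[y_1,\dots,y_d]$-module with basis $(e_q)_{q\in Q}$ in degree 0, and put $e_{\rm halt}=0$. The monomials of $F_m$ are the configurations with $m$ tokens. Define
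$$\Theta_m:F_m\to F_m,\qquad \xi\mapsto\xi-\operatorname{next}(\xi).$$
If the machine halts from every configuration with $m$ tokens, then $\Theta_m$ is unipotent. In particular, the elements $z_q=e_q-e_{q^0}$ form a basis of $F_0$.

Put
$$\bar M=F/\langle y_{a(q)}e_q-y_{b(q)}e_{q^+}:q\in Q\rangle.$$
Thus $\bar M_m$ is the quotient of $F_m$ by the elements $\Theta_m(\xi)$ for which $\xi$ makes a move step. Some configurations make a zero step, so $\bar M_m\ne0$ by counting dimensions. Applying $\Theta_m$ to those configurations gives the natural map
$$\theta_m:\bigoplus_{q\in Q}K[y_b:b\ne a(q)]_m\,z_q\longrightarrow\bar M_m .$$

If $m\notin S$, then $\Theta_m$ is bijective, and hence so is $\theta_m$.

If $m\in S$ is large, the sum of the configurations on the cycle from Lemma 4 lies in $\ker\Theta_m$. Its zero-step part gives a nonzero element of $\ker\theta_m$. Also $\operatorname{coker}\theta_m=\operatorname{coker}\Theta_m\ne0$.

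### From linear algebra to modules

Let $m\ge1$ and $P=K[x_j,y_{b,j}:j\in[m],\,b\in[d]]$. Write
$$\Delta^{bb'}_{ij}=y_{b,i}y_{b',j}-y_{b',i}y_{b,j},$$
and let $\mathfrak s$ be generated by all products $y_{b,j}y_{b',j}$ within one column. With column indices ranging over $[m]$, define
$$\mathfrak a_q=\mathfrak s+\bigl(x_j^2y_{b,j},\ \Delta^{bb'}_{ij}:b,b'\ne a(q)\bigr),\qquad
\mathfrak b=\mathfrak s+\bigl(x_j^2,\ \Delta^{bb'}_{ij}:\text{all }b,b'\bigr).$$
In $P^Q=\bigoplus Pe_q=\bigoplus Pz_q$, consider the submodules
$$\mathcal A=\bigoplus_q\mathfrak a_qz_q\ \subseteq\ \mathcal B=\mathfrak bP^Q+\langle y_{a(q),j}e_q-y_{b(q),j}e_{q^+}:q\in Q,\ j\in[m]\rangle.$$
With one more variable $v$, put
$$Z_m=P[v]^Q/\langle\mathcal A,\ v\mathcal B\rangle.$$

**Lemma 5.** For $m\gg0$, $\operatorname{depth}Z_m=1-\mathbf 1_S(m)$ and $\operatorname{reg}Z_m=2m+\mathbf 1_S(m)$.

*Proof.* Put $G=P^Q/\mathcal A$, $M=P^Q/\mathcal B$ and $C=K[x]/(x_1^2,\dots,x_m^2)$. Modulo $\mathfrak s$, each column contributes at most one $y$-variable to a monomial. The minors identify monomials that differ by permuting row indices among the occupied columns. Hence, as $K[x]$-modules,
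$$M=\bigoplus_{T\subseteq[m]}\bar M_{|T|}\otimes C.$$
So $M$ has finite length. The summand for $T=[m]$ has top degree $2m$. All other summands vanish above degree $2m-1$.

Similarly, $P/\mathfrak a_q$ is the direct sum, over disjoint $T,T'\subseteq[m]$, of the $K[x]$-modules
$$K[y_b:b\ne a(q)]_{|T|}\otimes\prod_{j\in T'}y_{a(q),j}\otimes K[x]/(x_j^2:j\in T).$$
This summand is Cohen–Macaulay of dimension $m-|T|$. Its regularity is $2|T|+|T'|\le m+|T|$. Therefore:

- $H^0(G)$ consists of the summands with $T=[m]$. The map $H^0(G)\to M$ is $\theta_m\otimes C$, landing in the summand for $T=[m]$.
- $H^i(G)_j=0$ whenever $i\ge1$ and $i+j\ge2m$.

Since $Z_m=G\oplus vM\oplus v^2M\oplus\cdots$, there is an exact sequence
$$0\to Z_m\to G\oplus M[v]\to M\to0,$$
where $v$ acts as zero on $G$ and $M$. It gives $H^i(Z_m)=H^i(G)$ for $i\ge2$, and an exact sequence
$$0\to H^0(Z_m)\to H^0(G)\to M\to H^1(Z_m)\to H^1(G)\oplus H^1(M[v])\to0.$$
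The module $H^1(M[v])$ has top degree exactly $2m-1$.

If $m\notin S$, then $H^0(Z_m)=0$ and $H^1(Z_m)$ has top degree $2m-1$. If $m\in S$ is large, then $H^0(Z_m)=\ker\theta_m\otimes C$ is nonzero with top degree $2m$. In that case $H^1(Z_m)$ also has top degree $2m$, contributed by $\operatorname{coker}\theta_m\otimes C$. ∎

### From modules to ideals

We use Nagata's idealization. Let $R_n=K[x_j,y_{b,j},e_{q,j}:j\in[n]]$. Let $I_n$ be generated by:

- all products of two $e$-variables;
- all products $e_{q,l}y_{b,l}$;
- for each $l\in[n]$, the listed generators of $\mathcal A$ and $v\mathcal B$, formed on the columns $[n]\setminus\{l\}$, with $e_q=e_{q,l}$ and $v=x_l$.

These generators have degree at most 4, involve at most three columns, and form finitely many orbits. They define a Sym-chain. As a $K[x,y]$-module,
$$R_n/I_n\cong K[x,y]\oplus\bigoplus_{l=1}^nZ_{n-1}(-1).$$
So for large $n$,
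$$\operatorname{pd}R_n/I_n=cn-1+\mathbf 1_S(n-1),\qquad\operatorname{reg}R_n/I_n=2n-1+\mathbf 1_S(n-1).\tag{4}$$

To separate the two invariants, add one more row $e'_l$. Kill all products of two variables from the rows $e_q,e'$. Also kill every $e'_l\mathfrak c$, for an ideal $\mathfrak c\subset K[x,y]$. This adds $n$ summands $(K[x,y]/\mathfrak c)(-1)$.

- If $\mathfrak c$ is the irrelevant ideal, the depth becomes 0 and the regularity remains as in (4).
- If $\mathfrak c=(x_1^3,\dots,x_n^3)$, the regularity becomes $2n+1$ and the depth is unchanged.

After shifting $S$ by one, we can thus make either invariant a linear function plus $\mathbf 1_S(n)$, while the other is linear.

Each of $f,g$ is a constant plus a finite sum of indicator functions of sets decidable in space $O(\log n)$. Place the corresponding chains in disjoint sets of rows and add them. Additivity under $\otimes_K$ gives the formulas in Theorem C.

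Finally, given a Turing machine, let $S$ be the set of even $m$ such that it halts on empty input within $\log_2m$ steps. This set is decidable in space $O(\log m)$, and the generators above can be computed from the Turing machine. Each function in (4) is eventually linear exactly when the Turing machine never halts. This proves undecidability. ∎

## 6. Proof of Theorem D

For a simplicial complex $\Delta$ on $V$, Hochster's formula [1, §5.5] gives
$$\operatorname{reg}K[\Delta]=\max\,(h+1),\qquad\operatorname{depth}K[\Delta]=\min\,(|V\setminus W|+h+1).\tag{5}$$
Both extrema are over pairs $(W,h)$ with $\tilde H_h(\Delta|_W;K)\ne0$.

For a complex $D$ on $[c]$, let $D^{*n}$ be its $n$-fold join, with one copy in each column. For fixed complexes $D_\alpha$, the Stanley–Reisner ideals of $\bigcup_\alpha D_\alpha^{*n}$ form a Sym-chain. We use the Künneth formula for joins, under which the shifted degree $h+1$ is additive.

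### Regularity

Index the rows by $\mathbb Z/8$. Let $D_\alpha$ consist of the two disjoint edges $\{\alpha,\alpha+1\}$ and $\{\alpha+4,\alpha+5\}$. It depends only on $\alpha\in\mathbb Z/4$. The intersection $Y_\alpha=D_{\alpha-1}\cap D_\alpha$ consists of the two points $\alpha,\alpha+4$. The complexes $D_\alpha$ and $D_{\alpha+2}$ have no common vertex.

Put $\Delta_n=\bigcup_\alpha D_\alpha^{*n}$. Its Stanley–Reisner ideal is the edge ideal
$$\bigl(x_{a,i}x_{b,j}:a-b\equiv2\bmod4\bigr)+\bigl(x_{a,j}x_{b,j}:a-b\equiv3,4,5\bmod8\bigr).$$
Indeed, avoiding the first set of pairs confines the residues modulo 4 to some $\{\alpha,\alpha+1\}$. Avoiding the second then makes each column a face of $D_\alpha$.

Let $n\ge2$. Every induced subcomplex of $D_\alpha^{*n}$ or $Y_\alpha^{*n}$ has homology only in degrees at most $n-1$. Apply Mayer–Vietoris to the union of the pieces with $\alpha$ even and the union of those with $\alpha$ odd. This shows that $H_h(\Delta_n|_W)=0$ for $h>n$, and that $H_n(\Delta_n|_W)$ is the kernel of
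$$\bigoplus_\alpha H_{n-1}(Y_\alpha^{*n}|_W)\longrightarrow\bigoplus_\alpha H_{n-1}(D_\alpha^{*n}|_W).\tag{6}$$

The $\alpha$th summand on the left is nonzero only if $W$ contains all vertices of $Y_\alpha^{*n}$. In that case it is one-dimensional and maps isomorphically to each of the two adjacent summands on the right. So a nonzero kernel element has all four components nonzero, and $W$ must be the whole vertex set.

For $a\in\mathbb Z/8$, put $\eta_a=[a]-[a+4]\in\tilde H_0(Y_a)$. The classes $\eta_a$ and $\eta_{a+1}$ agree in $D_a$, while $\eta_{a+4}=-\eta_a$. For the whole vertex set, (6) is therefore the boundary map of a 4-cycle with monodromy $(-1)^n$. Its determinant is $\pm(1-(-1)^n)$.

By (5), the regularity is $n+1$ for even $n$ and at most $n$ for odd $n$. The induced sphere $Y_0^{*n}$ shows that it is always at least $n$. This proves (1).

### Projective dimension

Add a ninth vertex $o$. Let $E_\alpha$ be the union of the cone $o*D_\alpha$ with the full simplex on the four vertices of $D_\alpha$. These two contractible complexes meet in $D_\alpha$. So $E_\alpha$ is connected, and its only nonzero reduced homology is $\tilde H_1(E_\alpha)\cong\tilde H_0(D_\alpha)$.

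The intersection $E_{\alpha-1}\cap E_\alpha$ is the boundary of the triangle $\{o,\alpha,\alpha+4\}$. Its first homology is compatibly identified with $\tilde H_0(Y_\alpha)$. Every other intersection of two or more $E_\alpha$ is the point $o$.

Let $\Gamma_n=\bigcup_\alpha E_\alpha^{*n}$, with vertex set $V$. For nonempty $T\subseteq\mathbb Z/4$, put $E_T=\bigcap_{\alpha\in T}E_\alpha$. We use the Mayer–Vietoris spectral sequence
$$\bigoplus_{|T|=i+1}\tilde H_j(E_T^{*n}|_W)\ \Longrightarrow\ \tilde H_{i+j}(\Gamma_n|_W).$$

For $W=V$, it reduces to the map (6), placed in row $j=2n-1$. So $\Gamma_n$ is acyclic for odd $n$. For even $n$, its lowest nonzero reduced homology is in degree $2n-1$.

Suppose instead that $W$ omits vertices from exactly $k\ge1$ columns. Each $E_T^{*n}|_W$ then has at least $n-k$ nonempty connected join factors. Hence
$$\tilde H_h(\Gamma_n|_W)\ne0\ \Longrightarrow\ h+1\ge2(n-k).\tag{7}$$

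Now replace every vertex by three copies, and declare a set to be a face when its projection is a face of $\Gamma_n$. The resulting complexes $\Gamma'_n$ define a Sym-chain with 27 rows. Each induced subcomplex of $\Gamma_n'$ is homotopy equivalent to its projection. So (5) gives
$$\operatorname{depth}K[\Gamma'_n]=\min\{3|V\setminus W|+h+1:\tilde H_h(\Gamma_n|_W)\ne0\}.$$
By (7), a proper subset $W$ contributes at least $3k+2(n-k)>2n$. The set $W=V$ contributes $2n$ for even $n$ and nothing for odd $n$. Thus the depth equals $2n$ exactly when $n$ is even. This proves (2). ∎

## 7. Proof of Theorem E

Let $\lambda$ denote either pd or reg. We work with monomial Inc-chains $I$ in $P_n=B\otimes A^{\otimes n}$.

By Lemma 1, the exponents of all minimal generators are bounded. So we can polarize all the $I_n$ using a fixed number of copies of each variable. This preserves invariance and graded Betti numbers. We may therefore assume that $I$ is squarefree, and we again write $c$ for the number of variables of $A$.

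Put $Q_n=P_n/I_n$ and $f(n)=\lambda(Q_n)$. We prove the following for every squarefree chain:

$(*)$ Either $Q_n=0$ for large $n$, or $f(n)=\alpha n+O(1)$ for an integer $\alpha\ge0$.

By Lemma 1 and Noetherian induction, we may assume $(*)$ for every strictly larger squarefree chain. We may also assume $Q_n\ne0$ for all $n$.

**Removing a column.** Write $P_{n+1}=A\otimes P_n$, where $A$ is the first column. For $\sigma\subseteq[c]$, let $x_\sigma\in A$ be the corresponding squarefree monomial, and put
$$I^\sigma_n=\{h\in P_n:x_\sigma\otimes h\in I_{n+1}\}.$$
Each $I^\sigma$ is a squarefree Inc-chain, and $I\subseteq I^\sigma\subseteq I^\tau$ for $\sigma\subseteq\tau$. So $\Sigma=\{\sigma:I^\sigma\ne I\}$ is closed upwards. Put
$$J=(x_\sigma:\sigma\in\Sigma)\subseteq A,\qquad r=\lambda(A/J),\qquad g(n)=\max_{\sigma\in\Sigma}\lambda(P_n/I_n^\sigma).$$
Here $r$ is a nonnegative integer or $-\infty$, and an empty maximum is $-\infty$.

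The ideal $I_n^\sigma$ is obtained from $I_{n+1}$ by setting the first-column variables in $\sigma$ to 1 and the other first-column variables to 0. These operations take a link and an induced subcomplex. Neither increases pd or reg. Hence
$$f(n+1)\ge g(n).\tag{8}$$

Sorting monomials by their support in the first column gives
$$Q_{n+1}=\bigoplus_{\sigma\subseteq[c]}x_\sigma K[x_k:k\in\sigma]\otimes P_n/I_n^\sigma.$$
The summands with $\sigma\in\Sigma$ make up $JQ_{n+1}$. For the remaining summands $I^\sigma=I$. So there is an exact sequence
$$0\to JQ_{n+1}\to Q_{n+1}\to A/J\otimes Q_n\to0.$$

The summands with $\sigma\in\Sigma$, ordered by decreasing $|\sigma|$, are the successive quotients of a module filtration of $JQ_{n+1}$. The $A$-module $x_\sigma K[x_k:k\in\sigma]$ has projective dimension $c-|\sigma|$ and regularity $|\sigma|$. Hence $\lambda(JQ_{n+1})\le g(n)+c$. The exact sequence now yields
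$$f(n+1)\le\max\{f(n)+r,\ g(n)+c\},\tag{9}$$
and also $f(n)+r\le\max\{f(n+1),\ g(n)+c+1\}$. Together these give
$$f(n)+r>g(n)+c+1\ \Longrightarrow\ f(n+1)=f(n)+r.\tag{10}$$

**Solving the recursion.** If $g(n)=-\infty$ for large $n$, then $Q_{n+1}=A/J\otimes Q_n$ for large $n$. So $r$ is finite and $f$ is eventually linear with slope $r$.

Otherwise, the induction hypothesis gives an integer $\gamma\ge0$ and a constant $C$ with $|g(n)-\gamma n|\le C$ for all $n\ge n_0$. Put $h(n)=f(n)-\gamma n$ for $n\ge n_0$. By (8), $h$ is bounded below. If it is also bounded above, we are done.

If $r\le\gamma$, then (9) gives $h(n+1)\le\max\{h(n),C+c\}$, so $h$ is bounded above.

In the remaining case, $r>\gamma$ and $h(n)>C+c+1$ for some $n\ge n_0$. Then (10) applies at $n$ and gives
$$h(n+1)=h(n)+r-\gamma>h(n).$$
By induction, (10) applies at every later index. So $f$ is eventually linear with slope $r$. This proves $(*)$. ∎

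## 8. What remains open

We do not know whether Theorem E holds for all homogeneous chains. Our examples also leave open some special cases in one row: regularity of Sym-chains, projective dimension of Sym-chains in characteristic zero, and exact eventual linearity for general monomial Inc-chains.
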